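\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sbar}{\overline{\mathscr S}}
\newcommand{\stL}{\mathscr L}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ke}{Ke}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
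\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}

\title[The Witten top Chern class and the form]{The Witten top Chern class in $K$-theory and its dependence on the form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiodo lifts the Witten top Chern class to $K$-theory by attaching an Euler class to a two-term complex with a nondegenerate form, and asks how this class depends on the form. On a smooth base, including the stack of $r$-spin curves, we give a finite formula for the class in which the form does not appear. On a singular base the class does depend on the form. We identify an ideal containing all the variations and prove that, for affine schemes, it is the smallest possible one compatible with projective pushforward, up to an explicit factor $r$. We also find the optimal bound in the vanishing theorem on which the construction rests.
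\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Witten top Chern class.}
Fix $r\ge2$. Let $\Sbar=\Sbar_{g,n}(r,\pmb k)$ be the stack of stable $r$-spin curves, with $k_i\ge0$. Let $\stL$ be the universal root on the universal curve $\pi\colon\mathscr C\to\Sbar$. The class $c_W$ of Witten's conjecture \cite{Wi} stands in for the top Chern class of $R^1\pi_*\stL$, which need not be a vector bundle. Its first algebraic construction is due to Polishchuk and Vaintrob \cite{PV}.

\subsection{Chiodo's construction.}
In \cite{Ch}, the input is a complex of vector bundles $F_\bullet=(F_1\to F_0)$ on a scheme $X$ and a closed nondegenerate form $a\in\Gamma(\Sym^{r-1}F_0\otimes F_1)$. These define complexes $K_0^\bullet,\dots,K_{r-1}^\bullet$ of infinite length. Chiodo proves that they are exact in degrees
\begin{equation}\label{oldbound}
n\ge\bigl(4(r-1)+2\rk\Sym^{r-1}F_0\bigr)/r,
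\end{equation}
and obtains the \emph{$K$-theory Euler class} $\ke(F_\bullet,a)=\sum_i\cl(K_i^\bullet)\in K_0(X)$. He shows that it is invariant under quasiisomorphisms of $F_\bullet$ and chain homotopies of $a$. For $F_\bullet=(R\pi_*\stL)^\vee$ it is a class $K_W$ lifting the class of \cite{PV}. At the end of \cite[\S3.7]{Ch} he notes that the definition needs a form, and asks how the result depends on it.

\subsection{Later work.}
The construction has been extended to quasihomogeneous singularities \cite{PV2}, identified with cosection localization \cite{CLL}, and generalized to virtual structure sheaves \cite{KL}, \cite{OS}. In each case the form, or the corresponding cosection, is part of the input. Gu\'er\'e expresses the virtual classes of chain polynomials as limits of characteristic classes, in genus zero \cite{Gu1} and, after multiplication by the top Hodge class, in every genus \cite{Gu2}. Chen, Janda, Ruan and Sauvaget \cite{CJRS} recover $c_W$ from a compactification whose reduced obstruction theory is built from the cosection. We know of no earlier answer to Chiodo's question, and of no formula for $K_W$ in all genera that avoids the form.

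\subsection{A formula without the form.}
Let $q$ and $\bar q$ be the projections to $X$ of $\PP=\Proj\Sym F_0$ and $\overline\PP=\Proj\Sym(F_0\oplus\OO)$. Let $\HH_j$ be the $j$th Koszul homology sheaf of $F_1(-1)\to\OO_\PP$. In Theorem \ref{formula} we prove the identity
\begin{equation}\label{main}
\ke(F_\bullet,a)=\bar q_*\lambda_{-1}(F_1(-1))+\sum_{j\ge1}(-1)^j\sum_{N=1}^{rj}q_*[\HH_j(N)]
\end{equation}
in the Grothendieck group $K_0'(X)$ of coherent sheaves, with integer coefficients. The right hand side is defined for every two-term complex. It depends only on $r$, on the cokernel of $F_1\to F_0$, and on $[F_0]-[F_1]$ (Theorem \ref{coker}). Since $\Sbar$ is smooth, \eqref{main} computes $K_W$ and $c_W$ in every genus (Theorem \ref{witten}). The splitting into a main term and a term at infinity parallels the comparison of virtual cycles described in the introduction of \cite{CJRS}.

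We also replace \eqref{oldbound} by the optimal range (Theorem \ref{bound}). If $F_\bullet$ has cokernel and kernel of dimensions $h_0$ and $h_1$ at a point, then the fibre of $K_i^\bullet$ has cohomology only when
$$-(r-2)h_1\le rn-2i\le(r-2)h_0.$$
Both ends are always attained.

\subsection{The dependence on the form.}
One would like $\ke(F_\bullet,a)$ to be independent of $a$ in $K_0(X)$ itself. This is false, already on a nodal curve (Section \ref{curve}). The failure is measured by an ideal $R(X)\subset K_0(X)$. It consists of the differences $\xi_0-\xi_1$ between two fibres of a class $\xi$ defined on a Zariski neighbourhood of $X\times\{0,1\}$ in $X\times\Aff^1$.

A change of form changes each $\cl(K_i^\bullet)$ by an element of $R(X)$, and these $r$ elements agree up to $r$-power torsion (Theorem \ref{upper}). Conversely, let $X$ be affine and let $\rho\in R(X)$. In Theorem \ref{lower} we construct a complex with two forms on $X\times P$, with $P$ smooth and projective, such that the change in every $\cl(K_i^\bullet)$ pushes forward to $\rho$. So, modulo $r$-power torsion, the pushforwards of the differences $\ke(F_\bullet,a)-\ke(F_\bullet,a')$ form exactly the group $rR(X)$. The factor $P$ cannot be omitted (Proposition \ref{needed}). We prove the converse only for affine $X$.

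\subsection{Structure of the paper.}
Section \ref{s:notation} fixes notation. Section \ref{s:euler} contains the optimal bound and the formula, which Section \ref{s:witten} applies to spin curves. Section \ref{s:form} treats singular schemes, and Section \ref{s:comp} contains examples.

\section{Notation}\label{s:notation}

\subsection{Schemes and $K$-theory.}
Schemes are quasiprojective over $\CC$, and points are closed. The Grothendieck ring $K_0(X)$ of vector bundles is also that of perfect complexes. Its elements of rank zero are nilpotent. For smooth $X$ it equals $K_0'(X)$. We write $\lambda_t(V)=\sum_k[\Lambda^kV]t^k$. Pushforwards of classes are derived, and obvious pullbacks are omitted.

\subsection{Forms.}
Put $m=r-1$. Given $d\colon F_1\to F_0$, consider the algebra
$$A=\bigoplus\nolimits_{h,k\ge0}A^{h,k},\qquad A^{h,k}=\Sym^hF_0\otimes\Lambda^kF_1,$$
with its Koszul differential $\wt d\colon A^{h,k}\to A^{h+1,k-1}$. A section $a$ of $A^{m,1}$ is \emph{closed} if $\wt da=0$. It is \emph{nondegenerate} if $a(v)\in F_{1,x}$ is nonzero for every point $x$ and every nonzero $v\in F_{0,x}^\vee$ with $v\circ d_x=0$. These are the conditions of \cite[\S3.1]{Ch}. From now on a \emph{form} is a closed and nondegenerate section. Left multiplication by $a$ is a differential $\wt a$, which anticommutes with $\wt d$.

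\subsection{The complexes $K_i^\bullet$.}
For $0\le i\le m$, the complex $K_i^\bullet$ is the sum of the $A^{h,k}$ with $r\mid h+k+i$. Its differential is $\wt d+\wt a$, and $A^{h,k}$ sits in degree $n=2(h+k+i)/r-k$. Thus
\begin{equation}\label{degree}
rn-2i=2h-(r-2)k,\qquad n\equiv k\pmod 2.
\end{equation}
Each degree contains finitely many $A^{h,k}$, so both spectral sequences of the double complex converge. The complex is perfect, by \cite[\S3.3]{Ch} or by Theorem \ref{bound} below. Its class $\cl(K_i^\bullet)$ commutes with pullback.

\subsection{Homology of symmetric powers.}
Let $H_{N,j}$ be the homology of $(A,\wt d)$ at $A^{N-j,j}$. This is the $j$th homology sheaf of the derived $N$th symmetric power of $F_\bullet$. The graded $\Sym F_0$-module $\bigoplus_NH_{N,j}$ is finitely generated, and its sheaf on $\PP$ is $\HH_j$.

\section{The $K$-theory Euler class}\label{s:euler}

\subsection{The optimal bound.}
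Chiodo derives \eqref{oldbound} from a vanishing theorem of Green. We use instead the standard estimate of Koszul homology by local cohomology (compare \cite{BCR}).

\begin{thm}\label{bound}
Let $a$ be a form on $F_\bullet$ and let $x\in X$. Let $h_0$ and $h_1$ be the dimensions of the cokernel and the kernel of $d_x$. If $H^n(K^\bullet_{i,x})\ne0$, then
$$-(r-2)h_1\le rn-2i\le(r-2)h_0.$$
Each bound is attained by some $(i,n)$ with $H^n(K^\bullet_{i,x})\ne0$. If $rn-2i>(r-2)h_0$ at all points, then $H^n(K_i^\bullet)=0$ and the image of $K_i^{n-1}\to K_i^n$ is a subbundle.
\end{thm}

\begin{proof}
Write $(F_\bullet)_x$ as the sum of an identity map and $H_1\xrightarrow{0}H_0$. The projection onto the second summand induces a map of algebras which is a quasiisomorphism for $\wt d$ and carries $a$ to a form. It is then a quasiisomorphism of total complexes. So we may assume $d_x=0$.

Let $S=\Sym H_0$, with irrelevant ideal $\mathfrak m$. The complex $(S\otimes\Lambda^\bullet H_1,\wt a)$ is the Koszul complex of $h_1$ polynomials of degree $m$ whose only common zero is the origin. Its cohomology has finite length, so it is unchanged by $R\Gamma_{\mathfrak m}$. The only nonzero local cohomology module of $S$ is $E=H^{h_0}_{\mathfrak m}(S)$. Hence the complex is quasiisomorphic to $(E\otimes\Lambda^\bullet H_1,\wt a)[-h_0]$, compatibly with the internal degree $h-mk$. Its cohomology at $A^{h,k}$ is therefore the cohomology of the latter complex at
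$$E_{h-mh_0}\otimes\Lambda^{k-h_0}H_1.$$
The module $E$ vanishes in degrees greater than $-h_0$. So nonzero cohomology requires
$$0\le h\le(r-2)h_0,\qquad h_0\le k\le h_1,$$
and \eqref{degree} gives both inequalities.

The line $A^{0,h_1}$ survives in cohomology and attains the lower bound. For $(h,k)=((r-2)h_0,h_0)$ the relevant term is $E_{-h_0}\cong\CC$. Nothing maps to it, and it maps to $E_{m-h_0}\otimes H_1=0$. So the upper bound is attained too.

Finally, a complex of vector bundles which is exact in degree $n$ on all fibres is locally split exact in that degree.
\end{proof}

\subsection{The formula.}
For any two-term complex $F_\bullet$ and any $b\in\ZZ$, put
$$u_F(b)=\bar q_*\bigl(\lambda_{-1}(F_1(-1))\cdot[\OO(b)]\bigr)+\sum_{j\ge1}(-1)^j\sum_{N=1}^{rj}q_*[\HH_j(N+b)]\in K_0'(X).$$

\begin{defn}
We set $\ke_r(F_\bullet)=u_F(0)$. This is the right hand side of \eqref{main}.
\end{defn}

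Call a sequence $\ZZ\to K_0'(X)$ \emph{recurrent} if it satisfies a linear recurrence with coefficients in $K_0(X)$ whose first and last coefficients are units. Constant sequences are recurrent. Two recurrent sequences which agree for $b\gg0$ are equal, because their difference satisfies the product of the two recurrences.

\begin{lem}\label{rec}
The sequence $u_F$ is recurrent, and for $b\gg0$
\begin{equation}\label{trunc}
u_F(b)=\sum_{j\ge0}(-1)^j\sum_{N\le rj+b}[H_{N,j}].
\end{equation}
\end{lem}

\begin{proof}
The Koszul complex of the surjection $(F_0\oplus\OO)(-1)\to\OO$ is exact on $\overline\PP$ and on its hyperplane $\PP$. By the projection formula,
$$\sum\nolimits_l(-1)^l[\Lambda^l(F_0\oplus\OO)]\,u_F(b-l)=0.$$
The extreme coefficients are $1$ and $\pm[\det F_0]$. For $b\gg0$ the first term of $u_F(b)$ is
$$\sum_{h+k\le b}(-1)^k[A^{h,k}]=\sum_j(-1)^j\sum_{N\le b}[H_{N,j}].$$
Moreover $q_*[\HH_j(N+b)]=[H_{N+b,j}]$ by Serre's theorems. Adding the two parts gives \eqref{trunc}.
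\end{proof}

\begin{thm}\label{formula}
For every form $a$ on $F_\bullet$ and every $b\in\ZZ$, the image of $\ke(F_\bullet,a)$ in $K_0'(X)$ is $u_F(b)$. In particular it equals $\ke_r(F_\bullet)$.
\end{thm}

\begin{proof}
Multiplication by $a$ induces a differential $H_{N,j}\to H_{N+r,j+1}$. Let $G_{N,j}$ be its cohomology. Then $G=\bigoplus G_{N,j}$ is a finitely generated $\Sym F_0$-module, that is, a coherent sheaf on $\Spec\Sym F_0$.

We claim that $G$ is supported on the zero section. Take a point $(x,v)$ with $v\ne0$. If $v\circ d_x\ne0$, then $(A,\wt d)$ is exact near $(x,v)$. Otherwise $a(v)\ne0$, so near $(x,v)$ there is $\phi\colon F_1\to\OO$ with $\phi(a)=1$. The contraction $\iota_\phi$ anticommutes with $\wt d$, so it acts on the homology of $\wt d$. It satisfies $\iota_\phi\wt a+\wt a\iota_\phi=1$. In both cases $G$ vanishes near $(x,v)$, which proves the claim.

It follows that only finitely many $G_{N,j}$ are nonzero. They form the second page of a spectral sequence converging to the cohomology of $\bigoplus_iK_i^\bullet$. By \eqref{degree}, the image of $\ke(F_\bullet,a)$ is therefore $\sum_{N,j}(-1)^j[G_{N,j}]$.

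The differential induced by $a$ preserves $c=N-rj$. For fixed $c$ it gives a bounded complex of coherent sheaves on $X$, so
\begin{equation}\label{strand}
\sum\nolimits_j(-1)^j[G_{c+rj,j}]=\sum\nolimits_j(-1)^j[H_{c+rj,j}].
\end{equation}
Summing over $c\le b$ and using \eqref{trunc} proves the theorem for $b\gg0$. Since $u_F$ is recurrent, it holds for all $b$.
\end{proof}

\begin{rem}\label{laurent}
By \eqref{strand}, the series $\sum_{N,j}(-1)^j[H_{N,j}]t^{N-rj}$ is a Laurent polynomial whenever a form exists. Its value at $t=1$ is the Euler class.
\end{rem}

\subsection{Dependence on $F_\bullet$.}
Siebert showed that a virtual class depends only on the underlying scheme and on the $K$-class of the obstruction theory \cite{Si}; see \cite{Ths} for virtual structure sheaves. The formula gives an analogue for the Euler class.

\begin{thm}\label{coker}
Suppose that $F_\bullet$ and $F'_\bullet$ have isomorphic cokernels and that $[F_0]-[F_1]=[F_0']-[F_1']$ in $K_0(X)$. Then $\ke_r(F_\bullet)=\ke_r(F'_\bullet)$.
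\end{thm}

\begin{proof}
By Lemma \ref{rec}, it suffices to show that the series $\Pi_F=\sum[H_{N,j}]t^Ny^j$ is the same for both complexes. By Jouanolou's lemma, some torsor under a vector bundle on $X$ is an affine scheme. Pullback to it is exact, and bijective on $K_0'$. So we may assume that vector bundles on $X$ are projective objects.

Adding an identity map to $F_\bullet$ does not change $\Pi_F$. Adding a complex $Q\to0$ multiplies $\Pi_F$ by the invertible series $\lambda_{ty}(Q)$.

We now use Fitting's argument. If $p\colon Q\to M$ and $p'\colon Q'\to M$ are surjections from projectives, then $(p,0)$ and $(0,p')$ differ by an automorphism of $Q\oplus Q'$, since each is equivalent to $(p,p')$. Apply this to the two surjections onto the cokernel. After an automorphism of the target, the maps
$$F_1\oplus F_0'\xrightarrow{d\oplus1}F_0\oplus F_0',\qquad F_0\oplus F_1'\xrightarrow{1\oplus d'}F_0\oplus F_0'$$
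have the same image. Apply it again to the two surjections onto this image. We get
$$\lambda_{ty}(F_0\oplus F_1')\,\Pi_F=\lambda_{ty}(F_1\oplus F_0')\,\Pi_{F'}.$$
The two invertible factors are equal by hypothesis.
\end{proof}

\section{The Witten top Chern class}\label{s:witten}

\subsection{Passage to the stack.}
The stack $\Sbar$ is a smooth Deligne--Mumford stack with projective coarse space \cite{AJ}. It is therefore a quotient stack with the resolution property \cite{Kr}, and $K_0(\Sbar)=K_0'(\Sbar)$. Choose a two-term complex $F_\bullet$ representing $(R\pi_*\stL)^\vee$. By duality its cokernel is $R^1\pi_*\mathcal Hom(\stL,\omega_\pi)$.

Let $J\to\Sbar$ be the pullback of a Jouanolou torsor on the coarse space. Then $K_0(\Sbar)\cong K_0(J)$ by \cite{Tho}. Vector bundles on $J$ are projective objects, because its coarse space is affine. So on $J$ the morphism $\Sym^rR\pi_*\stL\to\OO[-1]$ of \cite[\S4]{Ch} is represented by a form $a$. The class $K_W$ is the element of $K_0(\Sbar)$ corresponding to $\ke(F_\bullet,a)$.

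\subsection{The formula for $K_W$ and $c_W$.}
Put $D=\rk F_1-\rk F_0$.

\begin{thm}\label{witten}
For all $r$, $g$, $n$ and $\pmb k$, we have in $K_0(\Sbar)$ and in $A^D(\Sbar)_\QQ$ respectively
\begin{align*}
K_W&=\bar q_*\lambda_{-1}(F_1(-1))+\sum_{j\ge1}(-1)^j\sum_{N=1}^{rj}q_*[\HH_j(N)],\\
c_W&=c_D(-R\pi_*\stL)+\sum_{j\ge1}(-1)^j\sum_{N=1}^{rj}\ch_D\bigl(q_*[\HH_j(N)]\bigr).
\end{align*}
Here $F_\bullet$ may be replaced by any two-term complex with the same $K$-class and with cokernel $R^1\pi_*\mathcal Hom(\stL,\omega_\pi)$.
\end{thm}

\begin{proof}
The proofs in Section \ref{s:euler} use \'etale local arguments, additivity, the projection formula and the projectivity of vector bundles. They therefore apply on $J$. This gives the first identity and the last assertion.

The class $c_W=\ch(K_W)\td(-R\pi_*\stL)$ has pure codimension $D$ \cite[\S5.4]{Ch}, so $c_W=\ch_D(K_W)$. By Riemann--Roch for $\bar q$, the first term of $K_W$ contributes $\bar q_*c_{\rm top}(F_1^\vee(1))=c_D(F_1^\vee-F_0^\vee)$.
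\end{proof}

\section{Dependence on the form}\label{s:form}

Throughout this section we work in $K_0$. For two forms $a$ and $a'$ on $F_\bullet$, write
$$\Delta_i(a,a')=\cl(K_i^\bullet,\wt d+\wt a)-\cl(K_i^\bullet,\wt d+\wt a').$$
The sum of the $\Delta_i(a,a')$ is $\ke(F_\bullet,a)-\ke(F_\bullet,a')$. We assume that $F_0$ has positive rank, since otherwise the only form is zero.

\subsection{The class at infinity.}
On $\PP$ put $V=F_1(m)$. A form is a section $a$ of $V$ which is killed by $d\colon V\to\OO(r)$ and has no common zero with $d$. Let $\Omega\subset\PP$ be the open set where $d$ is surjective, and let $V'$ be the kernel of $d$ on $\Omega$. Then $\Omega$ contains the zero scheme $Z(a)$, and $a$ is a section of $V'$ on $\Omega$.

Consider the complex $\TT=\bigoplus_{p,k\ge0}(\Lambda^kV)(pr)$, graded by $k+2p$, with differential $\iota_d+a\wedge$.

\begin{lem}\label{kappa}
The complex $\TT$ is exact off $Z(a)$, and on $\Omega$ it is quasiisomorphic to $(\Lambda^\bullet V',a\wedge)$. Its class $\kappa(a)\in K_0(\PP)$ satisfies
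\begin{gather}
(1-[\OO(r)])\,\kappa(a)=\lambda_{-1}(V),\label{period}\\
\cl(K_i^\bullet)=\sum_{h<mk,\ r\mid h+k+i}(-1)^k[A^{h,k}]+q_*\bigl(\kappa(a)[\OO(c)]\bigr),\label{clK}
\end{gather}
where $0\le c\le m$ and $r\mid c+i$.
\end{lem}

\begin{proof}
Off $Z(a)$ the differential $a\wedge$ is exact. On $\Omega$ the complex
$$\Lambda^kV\xrightarrow{\iota_d}(\Lambda^{k-1}V)(r)\to\dots\to\OO(kr)$$
resolves $\Lambda^kV'$. This proves the first assertion, so $\TT$ is perfect. The terms with $p\ge1$ form a subcomplex $\TT(r)[-2]$ with quotient $\Lambda^\bullet V$. This gives \eqref{period}.

The sheaf $(\Lambda^kV)(pr+c)$ has direct image $A^{mk+pr+c,k}$ and no higher direct images. So, up to an even shift, $Rq_*\TT(c)$ is the subcomplex of $K_i^\bullet$ where $h\ge mk$. The quotient is the finite complex where $h<mk$. This gives \eqref{clK}.
\end{proof}

If $Z(a)$ is regularly embedded of codimension $\rk V'$, then $a$ is a regular section of $V'$, and
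\begin{equation}\label{regular}
\kappa(a)=(-1)^{\rk V'}[\det V'\otimes\OO_{Z(a)}].
\end{equation}

\subsection{The ideal $R(X)$.}
The next definition is modelled on Manin's $R$-equivalence.

\begin{defn}
Let $R(X)$ be the set of classes $\xi|_{X\times0}-\xi|_{X\times1}$, where $U\subset X\times\Aff^1$ is an open set containing $X\times\{0,1\}$ and $\xi\in K_0(U)$.
\end{defn}

Intersecting the open sets shows that $R(X)$ is an ideal. Its elements have rank zero. It vanishes for smooth $X$, because $\xi$ then extends to $X\times\Aff^1$.

Let $P$ be smooth and projective, and let $\pr\colon X\times P\to X$ be the projection. By properness, any neighbourhood of $X\times P\times\{0,1\}$ contains one of the form $U\times P$. Since $\pr_*$ commutes with base change, we get
\begin{equation}\label{push}
\pr_*R(X\times P)\subset R(X).
\end{equation}

\begin{thm}\label{upper}
For any two forms on $F_\bullet$, the classes $\Delta_i(a,a')$ lie in $R(X)$, and their differences are killed by a power of $r$. Hence $\ke(F_\bullet,a)-\ke(F_\bullet,a')$ lies in $R(X)$, and lies in $rR(X)$ modulo $r$-power torsion.
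\end{thm}

\begin{proof}
The section $(1-t)a+ta'$ is closed on $X\times\Aff^1$. The locus where it is degenerate is the image of a closed subset of $\PP\times\Aff^1$, so it is closed. Its complement $U$ contains $X\times\{0,1\}$. Taking $\xi=\cl(K_i^\bullet)\in K_0(U)$ shows that $\Delta_i(a,a')\in R(X)$.

Put $\delta=\kappa(a)-\kappa(a')$ and $\ell=[\OO(1)]$. By \eqref{period} we have $(1-\ell^r)\delta=0$. Write $1+\ell+\dots+\ell^m=r-\nu$, where $\nu$ is nilpotent. Then $r(1-\ell)\delta=\nu(1-\ell)\delta$, so a power of $r$ kills $(1-\ell)\delta$. By \eqref{clK} we have $\Delta_i(a,a')=q_*(\ell^c\delta)$, and the claim follows.
\end{proof}

\subsection{The converse.}

\begin{thm}\label{lower}
Let $X$ be affine, let $r\ge2$, and let $\rho\in R(X)$. There exist a disjoint union $P$ of products of Grassmannians, a complex $F_\bullet$ on $X\times P$, and forms $a,a'$ on it such that
$$\pr_*\Delta_i(a,a')=\rho\quad\text{for all }i.$$
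In particular $\pr_*\bigl(\ke(F_\bullet,a)-\ke(F_\bullet,a')\bigr)=r\rho$.
\end{thm}

The proof borrows two devices. One is the equation $y(f)=w(1-w)$ of the even-dimensional affine quadric (see \cite{ADF}), which isolates part of a zero scheme. The other is to cut out a divisor by the form rather than by the differential, as in \cite{CL}.

\begin{proof}
We may assume that $X$ is connected. Write $\rho=\xi|_{X\times0}-\xi|_{X\times1}$ with $\xi\in K_0(U)$. The ideal of the complement of $U$ is comaximal with $t(t-1)$. So we may shrink $U$ to a principal open set $\{g\ne0\}$ with $g\in\OO(X)[t]$. Then $U$ is affine and connected. Adding a constant to $\xi$, we may assume that $\xi=[I]$, where $I$ is a direct summand of $\OO_U^n$ of rank $e$, with $0<e<n$. Write $I_0$ and $I_1$ for its restrictions to $t=0$ and $t=1$.

Let $B=\Gr(e,n)\times\Gr(n-e,n)$, with tautological bundles $S$ and $S'$. The determinant of $S\oplus S'\to\OO^n$ is a section $z$ of an ample line bundle $M$, and $\det T_B\cong M^n$. Let $\partial B$ be the zero divisor of $z$ and let $B^\circ$ be its affine complement. The bundle $I$ and a complement define $\gamma\colon U\to B^\circ$ with $\gamma^*S=I$. Let $\Gamma\subset U\times B$ be the graph of $\gamma$, with ideal $\mathcal I$.

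\emph{Step 1: equations for the graph.}
Let $\Gamma^{(2)}$ be defined by $\mathcal I^2$. It is disjoint from $U\times\partial B$. Choose $j$ so large that $T_B\otimes M^j$ is globally generated and that its sections on $\Gamma^{(2)}\sqcup(U\times\partial B)$ all extend to $U\times B$. This is possible by Serre vanishing, since $U$ is affine.

On $U\times\partial B$ take the pullback of a general section on $B$. It has no zeros there, because $\rk T_B>\dim\partial B$. On $\Gamma^{(2)}$ take $z^j$ times the identity element of
$$T_B\otimes\mathcal I/\mathcal I^2=(T_B\otimes T_B^\vee)|_\Gamma.$$
Let $f$ be a common extension. Its zero scheme lies in the affine scheme $U\times B^\circ$. By Nakayama's lemma it is a disjoint union $\Gamma\sqcup\Gamma'$.

Choose a function $w$ on $U\times B^\circ$ which restricts to $0$ on $\Gamma$ and to $1$ on $\Gamma'$. Then $w(1-w)$ vanishes on the zero scheme of $f$. So there is $y\colon T_B\otimes M^j\to\OO$ on $U\times B^\circ$ with
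\begin{equation}\label{quadric}
y(f)+(w-1)w=0.
\end{equation}

\emph{Step 2: one complex with two forms.}
Put $Y=X\times\PP^1\times B$. Homogenize $g$ in a degree $\mu>\deg g$. This gives a section $\theta$ of $\OO_{\PP^1}(\mu)$ on $Y$ whose nonvanishing locus is $U\times B$. The section $\eta=\theta z$ of $L=\OO_{\PP^1}(\mu)\otimes M$ has nonvanishing locus $U\times B^\circ$. For $l\gg0$ and $\epsilon\in\{0,1\}$, the triple
$$a_\epsilon=(\theta^lf,\ \eta^lw,\ t-\epsilon)$$
extends to a section on $Y$ of
$$V=\bigl(T_B\otimes M^j\otimes\OO_{\PP^1}(l\mu)\bigr)\oplus L^l\oplus\OO_{\PP^1}(1).$$
For $s\gg l$, the row
$$d=\eta^{rs}\bigl(\theta^{-l}y,\ \eta^{-l}(w-1),\ 0\bigr)$$
extends to a map $V\to L^{rs}$, and $d(a_\epsilon)=0$ by \eqref{quadric}. The map $d$ does not depend on $\epsilon$. Set $F_0=L^s$ and $F_1=V\otimes F_0^{-m}$. Then $d$ is a map $F_1\to F_0$, and $\PP=Y$ with $\OO(1)=F_0$.

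A zero of $a_\epsilon$ satisfies $t=\epsilon$, so $\theta$ is invertible there. It is then a zero of $f$, so $\eta$ is invertible there too. Hence $Z(a_\epsilon)$ is the fibre $\Gamma_\epsilon\cong X$ of $\Gamma$ over $t=\epsilon$. Along $\Gamma_\epsilon$ we have $w-1=-1$, so $d$ is surjective. Thus $a_0$ and $a_1$ are forms.

As a section of the smooth morphism $Y\to X$, the scheme $\Gamma_\epsilon$ is regularly embedded of codimension $\dim B+1=\rk V-1$. The line bundles $F_0$ and $\det V$ are trivial on it. By \eqref{regular}, for all $c$,
$$\kappa(a_\epsilon)[\OO(c)]=(-1)^{\dim B+1}[\OO_{\Gamma_\epsilon}].$$

\emph{Step 3: recovering $I$.}
Pull everything back to the disjoint union of the schemes $Y\times\PP^p$ for $0\le p<e$. This is of the form $X\times P$. Add to $V$ the summand $Q=S\otimes\OO_{\PP^p}(-1)$, extending $d$ and $a_\epsilon$ by zero. This multiplies $\kappa(a_\epsilon)$ by $\lambda_{-1}(Q)$.

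For $k\ge1$ we have $\chi(\PP^p,\OO(-k))=(-1)^p\binom{k-1}{p}$. So, up to the sign above, the pushforward of $\kappa(a_\epsilon)[\OO(c)]$ to $X$ is
$$e+\sum_{k=1}^e(-1)^k[\Lambda^kI_\epsilon]\sum_{p=0}^{e-1}(-1)^p\binom{k-1}{p}=e-[I_\epsilon].$$
By \eqref{clK} we get $\pr_*\Delta_i(a_0,a_1)=\pm([I_0]-[I_1])=\pm\rho$, with a sign independent of $i$. Exchange the two forms if necessary.
\end{proof}

Together with \eqref{push} and Theorem \ref{upper}, this shows that for affine $X$ and each $i$ the classes $\pr_*\Delta_i(a,a')$ form exactly the ideal $R(X)$.

\subsection{The factor $P$ is needed.}

\begin{pro}\label{needed}
For every $r\ge2$ there are an affine scheme $X$ and $\rho\in R(X)$ such that $r\rho$ is not a sum of differences $\ke(F_\bullet,a)-\ke(F_\bullet,a')$ formed on $X$ itself.
\end{pro}

\begin{proof}
We use Chern characters in rational singular cohomology. Let $a,a'$ be forms on a connected scheme $X$, and put $\delta=\kappa(a)-\kappa(a')$.

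By Lemma \ref{kappa} and the formula for the local Chern character of a Koszul complex \cite{Iv}, the class $\ch\kappa(a)$ is a product of two factors. The first is the Euler class of $V'$ localized by $a$, which is homogeneous. The second is $\prod(1-e^x)/x$ over the Chern roots of $V'$. It is the restriction of an invertible characteristic class $\Theta$ of $V-\OO(r)$, which does not involve $a$. So $\ch\delta=\alpha\,\Theta$ with $\alpha$ homogeneous.

By \eqref{period} we have $c_1(\OO(1))\,\alpha=0$. Riemann--Roch for $q$ now shows that $\ch\Delta_i(a,a')$ is $q_*\alpha$ times an invertible class on $X$. Its degree zero part vanishes. Suppose that $X$ has the homotopy type of a suspension, so that products of classes of positive degree vanish. Then every $\Delta_i(a,a')$ has a homogeneous Chern character.

Take $n=r+2$. Embed $\mathrm{GL}_n$ as a closed subscheme of $\Aff^{n^2+1}$, and let $X$ be two copies of $\Aff^{n^2+1}$ glued along it. This affine scheme has the homotopy type of the suspension of $\mathrm U(n)$. Glue the two trivial bundles of rank $n$ by the tautological matrix $g$ to get a bundle $I$, and put $\rho=[I]-n$. The matrix $(1-t)g+t$ is invertible off a closed subset of $\mathrm{GL}_n\times\Aff^1$ which misses $t=0$ and $t=1$. Gluing by this matrix shows that $\rho\in R(X)$.

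Consider the map $S^1\times\CC\PP^{n-1}\to\mathrm U(n)$ sending $(\zeta,L)$ to multiplication by $\zeta$ on $L$ and the identity on $L^\perp$. It induces a map from $S^2\wedge\CC\PP^{n-1}_+$ to $X$. Under Bott periodicity, $\rho$ pulls back to $\pm[\OO(-1)]=\pm(1+\sigma)$ in $K^0(\CC\PP^{n-1})=\ZZ[\sigma]/(\sigma^n)$.

Suppose that $r\rho$ is a sum of differences. Then $r(1+\sigma)$ is a sum of integral classes with homogeneous Chern characters. Those with character in $H^2$ add up to $r\log(1+\sigma)$. But the coefficient of $\sigma^{r+1}$ in this class is $\pm r/(r+1)$, which is not an integer.
\end{proof}

\section{Computations}\label{s:comp}

\subsection{Locally free cohomology.}
If $d=0$, then $H_{N,j}=A^{N-j,j}$. The Laurent polynomial of Remark \ref{laurent} is then
$$\lambda_{-t^{1-r}}(F_1)/\lambda_{-t}(F_0),$$
an expression of the type found by Gu\'er\'e \cite{Gu1}. Over a point with $h_0=h_1=h$, its value at $t=1$ is $(1-r)^h$. This agrees with the values for theta characteristics and for genus one in \cite[\S6]{Ch}. It also shows that the cokernel cannot be dropped from Theorem \ref{coker}.

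The complex $\OO\xrightarrow{x}\OO$ on $\Aff^1$ has fibres with Euler classes $1$ and $1-r$. So no extension of $\ke$ to all complexes, $\ke_r$ included, commutes with every base change.

\subsection{A nodal curve.}\label{curve}
Let $X\subset\Aff^2$ be the curve $y(y-x^2+1)=0$. It is a line and a parabola meeting at two nodes, so $\operatorname{Pic}X=\CC^*$. Take
$$F_\bullet=\bigl(\OO^2\xrightarrow{(y,0)}\OO\bigr),\qquad a_\lambda=(y-x^2+1,\ x-\lambda),\qquad\lambda\ne\pm1.$$
The section $a_\lambda$ is closed. Its zero scheme is the smooth point $p_\lambda=(\lambda,\lambda^2-1)$, where $y\ne0$. So it is a form for every $r$. The finite sums in \eqref{clK} add up to $-2m+2m=0$, and \eqref{regular} gives
$$\ke(F_\bullet,a_\lambda)=-r[\OO_{p_\lambda}].$$
The line bundle $\OO(p_\lambda)$ has gluing parameter $\bigl((\lambda-1)/(\lambda+1)\bigr)^{\pm1}$. So, as the form varies on this fixed complex, the determinant of the Euler class takes every value in $\operatorname{Pic}X$.

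\subsection{Cones.}
Let $X$ be the spectrum of a nonnegatively graded algebra with degree zero part $\CC$. Pulling back along the action $X\times\Aff^1\to X$ shows that $R(X)$ contains every class of rank zero. For the cusp $y^2=x^3$ this group is $\CC$. By Theorem \ref{lower}, the Euler class therefore depends on the form on some integral varieties too, even modulo torsion.

\end{document}
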